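# A Short Proof of the Single-Sphere Threshold for the Peak Power Constrained Vector Gaussian Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dytso, Al, Poor and Shamai determined the largest radius $\bar R_n$ for which the uniform distribution on the boundary of a ball achieves the capacity of the $n$-dimensional Gaussian channel with inputs confined to that ball. They also found the limit $c$ of $\bar R_n/\sqrt n$. This paper gives a short, self-contained proof of their theorem. For an input on a sphere, the conditional variance is a constant minus the squared norm of the conditional mean. This identity reduces optimality to a comparison of two numbers, evaluates their difference, and locates the threshold. No total positivity, stochastic calculus or quoted Bessel function inequality is needed. The proof also gives $c\sqrt{n-1}\le \bar R_n\le c\sqrt n$ in every dimension.

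## I. Introduction

Let an input $X\in\mathbb R^n$ be observed as

$$Y=X+Z,\tag{1}$$

with noise $Z\sim\mathcal N(0,I_n)$ independent of $X$. Under a peak power constraint of radius $R>0$, the capacity is

$$\max_{X:\ \|X\|\le R} I(X;Y).\tag{2}$$

The simplest candidate for the maximizer is the input $X_R$ that is uniform on the sphere of radius $R$. The main theorem of [1] says exactly when this candidate is optimal. Our purpose is to prove the whole of that theorem by elementary means.

### A. Prior Work

Smith [2] showed that the maximizer in (2) is discrete when $n=1$. In higher dimensions it lives on finitely many concentric spheres [3], [4]. The range in which one sphere suffices was studied in [5] for $n=1$ and numerically in [4], and was determined for all $n$ in [1].

The proof in [1] has three stages. First, the radial derivative of the information density is written as a noncentral chi-square integral in dimension $n+2$. Concavity of a Bessel function ratio and Karlin's sign change theorem [6] then reduce the problem to the center and the boundary of the ball. Second, these two values are computed from the I-MMSE relationship [7] and its pointwise, Itô integral version [8]. Third, the limit is obtained from known two-sided bounds on the Bessel ratio and the law of large numbers.

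This approach was carried over to the wiretap channel in [9], under a sign change hypothesis. Liu, Xu and Xu [10] recently removed the hypothesis, and Karlin's theorem with it, by proving that the secrecy information density is convex in the squared radius. Their argument simplifies for a single receiver, but it still rests on the Poisson mixture form of the noncentral chi-square law and on the product expansion of a Bessel function over its zeros. They take the asymptotics from [9]. Later changes of the support are studied by total positivity in [11] and [12].

The closest antecedent of our argument is in [1] itself. There, the Laplacian of the information density is expressed through the conditional variance, following Hatsell and Nolte [13], and its *sign* gives a second proof that $R\le\sqrt n$ is sufficient. Our observation is that this Laplacian is *monotone in the radius for every* $R$, so that it also gives the exact threshold.

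### B. Paper Outline and Contributions

1. Section II proves the part of the classical optimality test that we need.
2. Section III states the main result, with bounds on $\bar R_n$ that we have not seen elsewhere.
3. Section IV derives the conditional variance identity and its consequences.
4. Section V reduces optimality to one scalar inequality and proves the main result.
5. Section VI discusses the scope of the argument and the related estimation problem.

### C. Definitions and Notation

Logarithms are natural, $\phi$ is the density of $Z$, $D(\cdot\|\cdot)$ is relative entropy, and $e_1$ is the first coordinate vector. The vector $U$ is uniform on the unit sphere and independent of $Z$, so that $X_R=RU$. Put

$$\psi(y):=\log\mathbb E\exp\langle U,y\rangle,\qquad \mathsf h(t):=\frac{d}{dt}\psi(te_1).$$

The function $\psi$ is radial, that is, it depends only on $\|y\|$. The standard formulas [14, §§10.29, 10.32, 10.39]

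$$\mathbb E\exp(tU_1)=\Gamma(\tfrac n2)\,(2/t)^{\frac n2-1}\,\mathsf I_{\frac n2-1}(t),\qquad \big(t^{-v}\mathsf I_v(t)\big)'=t^{-v}\mathsf I_{v+1}(t)$$

show that $\mathsf h=\mathsf I_{n/2}/\mathsf I_{n/2-1}$, the ratio denoted by $\mathsf h_{n/2}$ in [1]. Bessel functions play no further role.

We recall that a smooth radial function $u(x)=v(\|x\|)$ has $v'(0)=0$ and Laplacian

$$\Delta u(x)=v''(r)+\frac{n-1}{r}v'(r)=r^{1-n}\big(r^{n-1}v'(r)\big)',\qquad r=\|x\|>0.\tag{3}$$

## II. Optimizing the Input Distribution

Expanding the square in $\mathbb E\,\phi(y-RU)$ shows that $X_R$ produces the output density

$$f_R(y)=\phi(y)\exp\big(\psi(Ry)-R^2/2\big).$$

The information density $i_R(x):=D(\mathcal N(x,I_n)\,\|\,f_R)$ is therefore

$$i_R(x)=\frac{\|x\|^2+R^2}{2}-\mathbb E\,\psi(Rx+RZ).\tag{4}$$

It is radial, and we write $i_R(x)=g_R(\|x\|)$. The following test is classical [2]; see also [10, Lemma 1].

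**Lemma 1.** *(Optimality Test) If $g_R(r)\le g_R(R)$ for all $r\in[0,R]$, then $X_R$ is optimal in (2). If $g_R(0)>g_R(R)$, then it is not.*

*Proof.* For any admissible input $X$ with output density $f$, splitting the logarithm gives

$$I(X;Y)=\mathbb E\,g_R(\|X\|)-D(f\|f_R).\tag{5}$$

Thus $X_R$ achieves $g_R(R)$, and the first claim follows from $D\ge0$.

For the second claim, let $X$ equal $0$ with probability $\epsilon$ and $X_R$ otherwise, so that $f-f_R=\epsilon(\phi-f_R)$. Jensen's inequality gives $\psi\ge0$, hence $\phi/f_R\le\exp(R^2/2)$. Using $\log t\le t-1$,

$$D(f\|f_R)\le\int\frac{(f-f_R)^2}{f_R}=\epsilon^2\Big(\int\frac{\phi^2}{f_R}-1\Big)\le\epsilon^2\exp(R^2/2).$$

By (5), this input gains $\epsilon\,(g_R(0)-g_R(R))-O(\epsilon^2)$ over $X_R$, which is positive for small $\epsilon$. ∎

## III. Main Result

For $R\ge 0$ and any $x$ with $\|x\|=R$, define

$$F_n(R):=\int_0^1 \mathbb E\,\mathsf h^2\big(\sqrt\gamma R\|Z\|\big)+\mathbb E\,\mathsf h^2\big(\sqrt\gamma R\|\sqrt\gamma x+Z\|\big)\,d\gamma .\tag{6}$$

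For $s,t\ge0$, define

$$A(s):=\frac{s}{\Big(\frac12+\sqrt{\frac14+s}\Big)^2},\qquad F_\infty(t):=\int_0^1 A(\gamma t^2)+A\big(\gamma t^2(1+\gamma t^2)\big)\,d\gamma .\tag{7}$$

**Theorem 1.** *(The Small Amplitude Regime) Let $n\ge1$. The equations $F_n(\bar R_n)=1$ and $F_\infty(c)=1$ each have exactly one positive solution. The input $X_R$ is optimal in (2) if and only if $R\le\bar R_n$. Moreover, $\sqrt n\le\bar R_n$ and*

$$c\sqrt{n-1}\le\bar R_n\le c\sqrt n .\tag{8}$$

*In particular, $\bar R_n/\sqrt n\to c$ as $n\to\infty$.*

*Proof.* See Section V-A. ∎

This is [1, Theorem 2] with the addition of (8). The numerical value of the constant is $c\approx1.860935682$ [1].

**Remark 1.** The interval in (8) has length tending to zero, so even $\bar R_n-c\sqrt n\to0$. For $n=35$ it is approximately $[10.85,\,11.01]$, and the value computed in [1] is $10.957$.

## IV. Some Analytical Computations

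The first proposition contains the identity behind the whole proof.

**Proposition 1.** *(Conditional Mean and Variance) The function $\mathsf h$ is strictly increasing on $[0,\infty)$, with $\mathsf h(0)=0$ and $\mathsf h<1$. If $Y=RU+Z$, then $\mathbb E[U\mid Y]=\nabla\psi(RY)$. For all $y$,*

$$\Delta\psi(y)=1-\|\nabla\psi(y)\|^2=1-\mathsf h^2(\|y\|).\tag{9}$$

*Proof.* The gradient and Hessian of $\psi$ at $y$ are the mean and covariance of $U$ under the tilted law $\exp(\langle u,y\rangle-\psi(y))\,dP_U(u)$. Since $\|U\|=1$, the trace of this covariance is $1-\|\nabla\psi(y)\|^2$. Since $\psi$ is radial, $\mathsf h(0)=0$ and $\nabla\psi(y)=\mathsf h(\|y\|)\,y/\|y\|$ for $y\neq0$. This proves (9).

The derivative $\mathsf h'(t)$ is the variance of $U_1$ under the law tilted by $te_1$, so it is positive. The trace in (9) is then positive too, which gives $\mathsf h<1$. Finally, by Bayes' rule, the law of $U$ given $Y=y$ is the law tilted by $Ry$. ∎

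The first two derivatives of $\psi$ are thus bounded. This justifies every differentiation under an expectation and every integration by parts below.

For $R,r\ge0$, put

$$q(R,r):=\mathbb E\,\mathsf h^2\big(R\|re_1+Z\|\big),\qquad a(R):=q(R,0),\qquad b(R):=q(R,R).$$

These functions are continuous by bounded convergence, and (6) reads

$$F_n(R)=\int_0^1 a(\sqrt\gamma R)+b(\sqrt\gamma R)\,d\gamma .\tag{10}$$

**Proposition 2.** *(Monotonicity and Correlations) The function $q$ is strictly increasing in $R$ and nondecreasing in $r$. Furthermore,*

$$\mathbb E\langle Z,\nabla\psi(Rre_1+RZ)\rangle=R\,\big(1-q(R,r)\big),\tag{11}$$

$$\mathbb E\langle e_1,\nabla\psi(R^2e_1+RZ)\rangle=b(R).\tag{12}$$

*Proof.* Monotonicity in $R$ is inherited from $\mathsf h$. For $r,t\ge0$, the probability that $|r+Z_1|\le t$ has $r$-derivative proportional to $\exp(-(t+r)^2/2)-\exp(-(t-r)^2/2)\le0$. Hence $|r+Z_1|$, and with it $\|re_1+Z\|$, increases stochastically with $r$. This gives monotonicity in $r$.

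Gaussian integration by parts turns the left side of (11) into $R\,\mathbb E\,\Delta\psi(Rre_1+RZ)$, and (9) evaluates this.

By rotation invariance, $e_1$ may be replaced by $U$ on both sides of (12). With $Y=RU+Z$, the claim becomes $\mathbb E\langle U,\mathbb E[U\mid Y]\rangle=\mathbb E\|\mathbb E[U\mid Y]\|^2$, which follows by conditioning on $Y$. ∎

The next proposition is needed only to locate the threshold.

**Proposition 3.** *(Moment Bounds) For $R>0$, the numbers $a=a(R)$ and $b=b(R)$ satisfy*

$$n-1\le\frac{R^2(1-a)^2}{a}\le n,\qquad n-1\le\frac{R^2(1-b)}{b}\le n .\tag{13}$$

*Proof.* Let $T=R\|re_1+Z\|$, $q=\mathbb E\,\mathsf h^2(T)$ and $m=\mathbb E[T\mathsf h(T)]$. By (3), identity (9) says that $\mathsf h'+(n-1)\mathsf h/t=1-\mathsf h^2$. Dropping $\mathsf h'>0$ and multiplying by $t\,\mathsf h(t)$ gives

$$(n-1)\,q\le\mathbb E\big[T\mathsf h(T)\,(1-\mathsf h^2(T))\big]\le m\,(1-q).\tag{14}$$

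The last step is Chebyshev's inequality: an increasing and a decreasing function of $T$ have nonpositive covariance. In the other direction, the Cauchy–Schwarz inequality gives

$$m^2\le q\,\mathbb E\,T^2=q\,R^2(n+r^2).\tag{15}$$

Now $m=R\,\mathbb E\langle re_1+Z,\nabla\psi(Rre_1+RZ)\rangle$. By (11) and (12), this equals $R^2(1-a)$ when $r=0$ and $R^2$ when $r=R$. Substituting these two cases in (14) and (15) yields (13). ∎

**Remark 2.** The pointwise inequality behind (14) is an Amos-type bound [15], and deriving such bounds from the differential equation for $\mathsf h$ is a known technique [16]. The last inequality in (13) is the usual linear estimation bound. The quantities $a$ and $b$ also govern the estimation of a bounded normal mean, and related estimates appear in that literature [17], [18].

## V. An Endpoint Condition for Optimality

The following criterion is due to [1], and convexity in the squared radius appears in [10] for the wiretap channel. Here both follow from integrating the Laplacian once.

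**Theorem 2.** *(Endpoint Condition) The input $X_R$ is optimal if and only if $g_R(0)\le g_R(R)$. This inequality holds whenever $R\le\sqrt n$.*

*Proof.* By (4) and (9),

$$\Delta i_R(x)=n-R^2+R^2q(R,\|x\|).$$

Multiplying by $\|x\|^{n-1}$ and integrating the radial form (3) from $0$ to $r$, we obtain

$$\frac{g_R'(r)}{r}=\int_0^1 s^{n-1}\big(n-R^2+R^2q(R,sr)\big)\,ds .\tag{16}$$

The right side is nondecreasing in $r$ by Proposition 2. Hence $g_R$ is a convex function of $r^2$, and its maximum on $[0,R]$ is attained at an endpoint. Lemma 1 now gives the equivalence. If $R\le\sqrt n$, the integrand in (16) is nonnegative, so $g_R$ is nondecreasing. ∎

It remains to compare the two endpoints. The calculation below is the familiar one behind the de Bruijn and I-MMSE identities [7], done directly.

**Lemma 2.** *For every $R>0$,*

$$g_R(R)-g_R(0)=\frac{R^2}{2}\big(1-F_n(R)\big).\tag{17}$$

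*Proof.* By (4), the left side equals

$$G(R):=\frac{R^2}{2}-\mathbb E\,\psi(R^2e_1+RZ)+\mathbb E\,\psi(RZ),$$

and $G(0)=0$. Differentiating and using (11) and (12),

$$\begin{aligned}
G'(R)&=R-\mathbb E\langle 2Re_1+Z,\nabla\psi(R^2e_1+RZ)\rangle+\mathbb E\langle Z,\nabla\psi(RZ)\rangle\\
&=R-2R\,b(R)-R\,(1-b(R))+R\,(1-a(R))\\
&=R\,\big(1-a(R)-b(R)\big).
\end{aligned}$$

Integrate $G'(\rho)$ over $[0,R]$, substitute $\rho=\sqrt\gamma R$, and use (10). ∎

### A. Proof of Theorem 1

By Theorem 2 and Lemma 2, the input $X_R$ is optimal if and only if $F_n(R)\le1$, and $F_n(\sqrt n)\le1$. By (10) and Proposition 2, $F_n$ is continuous and strictly increasing, with $F_n(0)=0$.

To compare $F_n$ with $F_\infty$, let $B(s):=s/(1+s)$ and $w:=\frac12+\sqrt{\frac14+s}$. Then $s=w^2-w$ and $A(s)=1-1/w$. It follows that $A(s(1+s))=B(s)$, and that $A$ and $B$ are the inverses of the increasing maps $u\mapsto u/(1-u)^2$ and $u\mapsto u/(1-u)$ on $[0,1)$. In particular, $F_\infty$ increases continuously and strictly from $0$ to $2$, so $c$ exists and is unique.

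In these terms, (13) says that

$$A\Big(\frac{R^2}{n}\Big)\le a(R)\le A\Big(\frac{R^2}{n-1}\Big),\qquad B\Big(\frac{R^2}{n}\Big)\le b(R)\le B\Big(\frac{R^2}{n-1}\Big),\tag{18}$$

where the upper bounds require $n\ge2$. Inserting (18) in (10) gives

$$F_\infty\Big(\frac{R}{\sqrt n}\Big)\le F_n(R)\le F_\infty\Big(\frac{R}{\sqrt{n-1}}\Big).$$

Therefore $F_n(c\sqrt{n-1})\le1\le F_n(c\sqrt n)$, the left inequality being trivial for $n=1$. So $F_n=1$ has exactly one solution $\bar R_n$, and this solution satisfies (8) and $\bar R_n\ge\sqrt n$. Finally, $F_n(R)\le1$ is equivalent to $R\le\bar R_n$. ∎

## VI. Discussion

Identity (9) does the work of all three stages of the original proof. Integrated along the radius, it gives (16) and replaces the sign change theorem. Combined with Gaussian integration by parts, it gives (17) and replaces the pointwise I-MMSE formula. Read as a differential equation for $\mathsf h$, it gives (14), which together with the Cauchy–Schwarz inequality replaces the quoted Bessel bounds and the passage to the limit.

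There is also a consequence for estimation. The largest radius $\bar R_n^{\rm MMSE}$ at which $X_R$ maximizes the minimum mean square error is known to solve $a(R)+b(R)=1$ [1], [17]. By (18), it lies between $c'\sqrt{n-1}$ and $c'\sqrt n$, where $c'\approx1.151$ solves $A(c'^2)+B(c'^2)=1$. This recovers the limit found in [18]. Since $a+b$ is strictly increasing, (10) also gives $F_n(R)<a(R)+b(R)$ for $R>0$, so $\bar R_n^{\rm MMSE}<\bar R_n$ in every dimension.

The argument depends on $\|X\|$ being constant. It does not address the later transitions of [11], [12], where the input has several radii. Nor does it give the wiretap theorem of [10], where the relevant Laplacian is a difference of two monotone functions.
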